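\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\softO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Streaming Approximate Hamming Convolution\\ in Near-Linear Time}
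\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of estimating, to relative error $\eps$, the Hamming
distance between a length-$m$ pattern and every window of a text that
arrives as a stream. For every $\eps\ge m^{-1/2}$ and every polynomial-size
alphabet, we give a randomized algorithm that, after preprocessing the
pattern, keeps $\softO(\eps^{-2})$ words, reports each estimate without
delay, and processes any $L$ consecutive symbols in time
\[
 \softO(L+\eps^{-2}).
\]
The amortized time per symbol is therefore polylogarithmic, whatever the
accuracy in this range. Time and space are optimal simultaneously, up to
logarithmic factors. The streaming bounds known to us spend at least
$\eps^{-2}$ time per symbol, which is $m$ at the end of the range, and the
known near-linear algorithms work offline.
\end{abstract}

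\section{Introduction and results}
\label{sec:intro}

Let $P\in\Sigma^m$ be a pattern and $T\in\Sigma^n$ a text, with $m\le n$ and
$|\Sigma|\le n^{O(1)}$. Positions start at zero, $T[u:v]$ excludes position
$v$, and $\Ham$ counts the positions at which two strings differ. The
\emph{text-to-pattern Hamming distances} are
\begin{equation}
 S[i]=\Ham\bigl(T[i:i+m],P\bigr),\qquad 0\le i\le n-m.
 \label{eq:distances}
\end{equation}
We want every $S[i]$ to within a factor $1\pm\eps$.

We work in the streaming model with pattern preprocessing, as
in~\cite{Uzn26b}. The algorithm first examines $P$ for polynomial time and
then loses access to it. The symbols of $T$ arrive one at a time, and the
estimate of $S[i]$ is due before $T[i+m]$ arrives. Everything kept while the
text is read counts as space, including information about $P$ and random
seeds. The text is fixed independently of the random choices. The machine is
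a RAM with words of $\Theta(\log n)$ bits, and $\softO$ hides powers of
$\log n$ only. High probability means $1-n^{-C}$ for any desired constant
$C$.

In the offline setting, polynomially small error costs essentially no extra
time. Uzna\'nski proved this for $\eps\ge m^{-1/8}$ by rectangular matrix
multiplication~\cite{Uzn26a}, and then for $\eps\ge m^{-1/2}$~\cite{Uzn26c}.
We show that it remains true in a stream, over the whole of the larger range
and in the least space that the accuracy permits.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $m^{-1/2}\le\eps\le1$. After preprocessing the pattern in $\softO(m^2)$
time, a streaming algorithm with $\softO(\eps^{-2})$ words of space reports
$(1\pm\eps)$-approximations of all distances in \eqref{eq:distances}, jointly
correct with probability at least $1-n^{-10}$. For every $L\ge1$, any $L$
consecutive arrivals take total time
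\begin{equation}
 \softO(L+\eps^{-2}).
 \label{eq:main}
\end{equation}
In particular, the whole text is processed in $\softO(n)$ time.
\end{theorem}

Two overlapping alignments with small distance differ by an approximate
period of the pattern. We show that a single distribution on frequencies is
suitable for sampling at all such periods. Consequently, $s=\softO(\eps^{-2})$
Fourier measurements, taken relative to one alignment, estimate the distances
at the others. The measurements need different random signs on the alphabet,
so direct updates cost $s$ operations per symbol. We instead divide the text
positions at random among the measurements, which lets us process $s$ symbols
in $\softO(s)$ time. The resulting sketch does not commute with shifts, so its
reference alignment has to be chosen \emph{before} the relevant text arrives.
We make that choice at polylogarithmically many checkpoints of the pattern,
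between which no approximate period deteriorates by much.

\subsection{Tightness of the bounds}

Reading the text takes $\Omega(n)$ time. As for space, the state after
preprocessing is a one-way message from which the holder of another
length-$m$ string can estimate its distance to $P$. For $\eps$ between
$m^{-1/2}$ and a small constant, such a message has $\Omega(\eps^{-2})$
bits~\cite{Woo04,JKS08}.

The additive term in \eqref{eq:main} permits an occasional expensive arrival.
It can be exchanged for a delay.

\begin{corollary}
If estimates may be reported $O(\eps^{-2})$ arrivals late, then the same
space and accuracy are achieved with polylogarithmic worst-case time per
arrival.
\end{corollary}
\begin{proof}
Write \eqref{eq:main} as $\gamma(L+\eps^{-2})$ with $\gamma$ polylogarithmic.
Put arriving symbols in a queue and simulate $2\gamma$ steps per arrival. If a
busy period has lasted for $L$ arrivals, then
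$2\gamma L\le\gamma(L+\eps^{-2})$, so $L\le\eps^{-2}$.
\end{proof}

Removing both the delay and the amortization would solve the \emph{exact}
problem in near-linear time for a preprocessed pattern.

\begin{proposition}
Let $m^{-1/2}\le\eps\le1/5$ and $k=\lfloor1/(5\eps)\rfloor$. A streaming
$(1\pm\eps)$-approximation without delay, with worst-case time $\tau$ per
arrival, computes all exact distances between a preprocessed length-$k$
pattern and a length-$2k$ text in $O(k\tau)$ time.
\end{proposition}
\begin{proof}
Prepend $m-k\ge k$ copies of a new symbol to both strings, and feed the
padding of the text during preprocessing. The distance at alignment $i\le k$
becomes $i$ plus the original distance. This is at most $2k$, so the error is
at most $2/5$ and rounding recovers it.
\end{proof}

\subsection{Previous work and the scope of the comparison}

Offline, Karloff's $\softO(n\eps^{-2})$ bound~\cite{Kar93} was lowered to
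$\softO(n\eps^{-1})$ by Kopelowitz and Porat~\cite{KP15}, to
$\softO(n\eps^{-0.93})$ by Chan, Jin, Vassilevska Williams, and
Xu~\cite{CJVX23}, and to $\softO(n\eps^{-2/3})$ by Fischer, Kirkpatrick, and
Nakos~\cite{FKN26}. Near-linear time at polynomial accuracy first appeared in
the work of Chan, Golan, Kociumaka, Kopelowitz, and Porat~\cite{CGKKP20}. Its
range was widened in~\cite{Uzn26a} and again in~\cite{Uzn26c}, whose running
time is $\softO(m+\eps^{-2})$ for $n=2m$. Fischer, Jin, Polak, and Uzna\'nski
recently gave an exact algorithm with running time
$nm^{1/2-\Omega(1)}$~\cite{FJPU26}.

Clifford and Starikovskaya~\cite{CS16} gave the first streaming approximation
in sublinear space. Starikovskaya, Svagerka, and Uzna\'nski~\cite{SSU20}
obtained $\softO(\eps^{-2}\sqrt m)$ space and $\softO(\eps^{-2})$ time per
arrival, and Chan et al.~\cite{CGKKP20} obtained
$\softO(\eps^{-3/2}\sqrt m)$ space and $\softO(\eps^{-3})$ time.
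Uzna\'nski~\cite{Uzn26b} gives further space reductions. For example, his
Theorem~1.2 handles distances up to $H$ with
$\eps^{-1}\sqrt{\min\{m,H/\eps\}}\,m^{o(1)}$ words and $\eps^{-2}m^{o(1)}$ time
per arrival. For the exact $k$-mismatch problem, the tradeoff between
streaming space and total time was studied in~\cite{GKKP20}.

Our contribution is the removal of $\eps$ from the streaming time, within
optimal space. We do not improve the offline bound of~\cite{Uzn26c}, which
includes the time spent on the pattern, and we prove nothing for
$\eps<m^{-1/2}$.

Several ingredients are borrowed. Grouping frequencies by energy, translating
each symbol by a random offset, and splitting positions into arithmetic
progressions come from the estimator of~\cite[Section~4]{Uzn26c}. That
estimator splits both inputs and keeps every frequency. Ours splits only the
text, so that splitting preserves the sum over equal symbols exactly, and it
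samples frequencies so as to fit in small space. Verifying successively longer
prefixes goes back to Porat and Porat~\cite{PP09}. Approximate periods are
central to the $k$-mismatch algorithms of~\cite{CFPSS16,CKP19}, and
\cite[Section~2]{Uzn26c} controls them by sumset growth. We use the related
classical device of dissociated sets~\cite[Chapter~4]{TV06}.

\section{Alignments as approximate periods}
\label{sec:periods}

Write $[k]=\{0,\ldots,k-1\}$ and $e(x)=\exp(2\pi\mathrm ix)$. For
$i\le u\le v\le i+m$, put
\[
 D(i;u,v)=|\{t:u\le t<v,\ T[t]\ne P[t-i]\}|,\qquad D_\ell(i)=D(i;i,i+\ell).
\]
Thus $S[i]=D_m(i)$. For a string $Y$ of length $L$ and $0\le\delta\le L$, let
\[
 \per_Y(\delta)=\Ham\bigl(Y[\delta:L],Y[0:L-\delta]\bigr),
\]
and abbreviate $\per_\ell=\per_{P[0:\ell]}$. If $j\le i\le j+\ell$, comparing
both alignments with $T[i:j+\ell]$ gives
\begin{equation}
 \per_\ell(i-j)\le D_\ell(j)+D(i;i,j+\ell).
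 \label{eq:triangle}
\end{equation}

Put $d=\ceil{2\log_2m}+4$, so that $2^d>dm+1$. Among any $d$ integers in
$[0,m]$, two distinct subfamilies have the same sum. Hence these integers
satisfy a nontrivial linear relation with coefficients in $\{0,\pm1\}$.

For a cyclic string $Y$ indexed by $\Z_M$, let $\per^\circ(\delta)$ count the
$t\in\Z_M$ with $Y[t]\ne Y[t-\delta]$. This function is even and subadditive.
Let $Y(t)\in\C^\Sigma$ be the standard basis vector of the symbol $Y[t]$, and
put
\[
 \widehat Y(\xi)=\frac1M\sum_{t\in\Z_M}Y(t)e(-\xi t/M),\qquad
 V_\delta(t)=Y(t)-Y(t-\delta).
\]
Then $\widehat V_\delta(\xi)=(1-e(-\xi\delta/M))\widehat Y(\xi)$. Norms without
a subscript are Euclidean.

\begin{lemma}[Cyclic extension]\label{lem:cycle}
Let $Y$ have length $L$, and let $\cD$ be a nonempty set of integers in
$[0,L/2]$ with $\per_Y(\delta)\le H$ for all $\delta\in\cD$. Then $Y$ extends
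to a cyclic string of some length $M\in[L,2L]$ such that
$\per^\circ(\delta)\le7H$ for all $\delta\in\cD$. Moreover, the functions
\[
 g(\xi)=\max_{\delta\in\cD}|1-e(-\xi\delta/M)|,\qquad
 G(\xi)=g(\xi)\|\widehat Y(\xi)\|
\]
satisfy
\begin{equation}
 M\sum_{\xi\in\Z_M}G(\xi)^2\le14d^2H.
 \label{eq:envelope}
\end{equation}
\end{lemma}
\begin{proof}
Let $p=\max\cD$. If $p=0$, take $M=L$. Otherwise take $M=p\ceil{L/p}$ and set
$Y[t]=Y[t-p]$ for $L\le t<M$. Call a residue modulo $p$ bad if $Y$ is not
constant on its class. There are at most $H$ bad residues.

Fix $\delta\in\cD$. The pairs $(t,t+\delta)$ with $0\le t<L-\delta$ contain at
most $H$ mismatches. The remaining values of $t$ form an interval of length
less than $2p$, which meets each residue $r\in[p]$ at most twice. If neither
$r$ nor $r+\delta$ is bad, such a pair carries the same symbols as
$(r,r+\delta)$, a pair inside $[L]$. So at most $3H$ residues can give a
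mismatch, and $\per^\circ(\delta)\le7H$.

Take a maximal subset $\cD_0\subseteq\cD$ with no nontrivial
$\{0,\pm1\}$-relation. Then $|\cD_0|<d$, and every element of $\cD$ is a
$\{0,\pm1\}$-combination of $\cD_0$. Since
$|1-e(x\pm y)|\le|1-e(x)|+|1-e(y)|$, we have
$G(\xi)\le\sum_{\delta\in\cD_0}\|\widehat V_\delta(\xi)\|$. By Parseval,
$M\sum_\xi\|\widehat V_\delta(\xi)\|^2=2\per^\circ(\delta)\le14H$.
Cauchy--Schwarz gives \eqref{eq:envelope}.
\end{proof}

As $\per_Y\le\per^\circ$ on $[0,L]$, the lemma also shows that
\begin{equation}
 \per_Y(\delta)\le7rH\quad\text{if $\delta\in[0,L]$ is a signed sum of $r$
 elements of $\cD$.}
 \label{eq:signed}
\end{equation}
An approximate period of a prefix may fail on a longer prefix. The next lemma
confines such failures to a few places.

\begin{lemma}[Checkpoints]\label{lem:checkpoints}
For every integer $1\le x_0<m$ there are integers $x_0<x_1<\dots<x_K=m$, with
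$K=O(\log^3m)$ and $x_{k+1}\le2x_k$, such that
\[
 \per_{x_{k+1}}(\delta)\le14d\max\{1,\per_{x_k}(\delta)\}
 \qquad(0\le k<K,\ 0\le\delta\le x_k/4).
\]
\end{lemma}
\begin{proof}
Fix a power of two $h\le2m$ and a number $X<m$ of the form $2^ax_0$. Put
$X'=\min\{2X,m\}$ and $y_0=X$. While $y_r<X'$, let $y_{r+1}$ be the largest
$y\le X'$ such that
\[
 \per_{y_r}(\delta)\le h\ \Longrightarrow\ \per_y(\delta)\le7dh
 \qquad(0\le\delta\le X/2).
\]
Increasing $y$ by one increases $\per_y(\delta)$ by zero or one. Hence
$y_{r+1}>y_r$, and if $y_{r+1}<X'$ there is a witness $\delta_r\le X/2$ with
$\per_{y_r}(\delta_r)\le h$ and $\per_{y_{r+1}}(\delta_r)=7dh$.

Suppose there are $d$ witnesses. A relation among them writes some $\delta_r$
as a signed sum of at most $d-1$ later witnesses. Each of those has
$\per_{y_{r+1}}\le h$, so \eqref{eq:signed} gives
$\per_{y_{r+1}}(\delta_r)\le7(d-1)h$, a contradiction. Thus the sequence
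reaches $X'$ within $d$ steps.

Let the $x_k$ be all the points $y_r$, over all $h$ and $X$. Given $k$ and
$\delta$, choose $X$ with $X\le x_k<2X$, and let $h$ be the least power of two
that is at least $\max\{1,\per_{x_k}(\delta)\}$. Both $x_k$ and $x_{k+1}$ lie in
one interval $[y_r,y_{r+1}]$ of this sequence, and $\delta\le X/2$.
Monotonicity in the prefix length finishes the proof.
\end{proof}

\section{Estimating an inner product}
\label{sec:sketch}

Let $\Omega$ be a set of polynomially many \emph{atoms}. Atom $\omega$ has a
frequency $\theta_\omega\in\Z_M$ and a nonzero vector $y_\omega\in\C^\Sigma$. A
\emph{query} is a family of scalars with $|\alpha_\omega|\le1$. Define
\[
 \Phi_\alpha(t)=\sum_\omega\alpha_\omega y_\omega e(\theta_\omega t/M),\qquad
 \Gamma(\theta)=\sum_{\omega:\theta_\omega=\theta}\|y_\omega\|,\qquad
 R=M\sum_\theta\Gamma(\theta)^2.
\]
For $E:[M]\to\C^\Sigma$, write $\|E\|^2=\sum_t\|E(t)\|^2$. Dot products below
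are bilinear.

We use two standard facts. First, for reals $\phi_1,\ldots,\phi_k$ and an
interval of $L$ integers $v$, the matrix $(e(\phi_rv))_{r,v}$ and its transpose
can be applied to inverse-polynomial precision in $\softO(k+L)$ time and
space. This is the nonuniform FFT~\cite{DR93,AD96}. Second, if the $\phi_r$ are
at least $1/s$ apart modulo one, the dual form of the large
sieve~\cite{MV73} states that
\begin{equation}
 \frac1s\sum_{\lambda\in[s]}\Bigl|\sum_rz_re(\phi_r\lambda)\Bigr|^2
 \le2\sum_r|z_r|^2.
 \label{eq:sieve}
\end{equation}

\begin{lemma}[Fast Fourier sketch]\label{lem:sketch}
For every power of two $s\ge2$, one can sample $s'\le3s$ atoms
$\omega_1,\ldots,\omega_{s'}$ and a linear map $E\mapsto\mathcal L(E)\in\C^{s'}$,
described by $\softO(s)$ words, with the following properties. For every fixed
$E$ and query $\alpha$, the estimate $Z=\sum_r\alpha_{\omega_r}\mathcal L(E)_r$
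satisfies
\begin{equation}
 \E Z=\sum_tE(t)\cdot\Phi_\alpha(t),\qquad
 \Var Z\le\frac{55R\|E\|^2}{s}.
 \label{eq:moments}
\end{equation}
If $E$ is supported on an interval and each $E(t)$ has $O(1)$ nonzero entries,
then $\mathcal L(E)$ can be computed in one pass over that interval in
$\softO(s)$ space, spending $\softO(L+s)$ time on any $L$ consecutive positions.
\end{lemma}
\begin{proof}
Assume $\Omega\ne\emptyset$ and $s\le2M$. For larger $s$, average $s/s_0$
independent sketches whose parameter $s_0$ is the power of two in $(M,2M]$.

\emph{Bins and classes.}
Divide the frequencies $\theta\in[M]$ into $s$ \emph{bins} according to
$\lfloor s\theta/M\rfloor$. A bin $J$ has at most $3M/s$ frequencies. Put
$R_J=M\sum_{\theta\in J}\Gamma(\theta)^2$ and ignore the bins with $R_J=0$. The
\emph{level} $\Lambda_J$ is the least power of two that is at least
$\max\{1,sR_J/R\}$. Thus
\begin{equation}
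 R_J\le\Lambda_JR/s,\qquad \Lambda_J\le s,\qquad \sum_J\Lambda_J\le3s.
 \label{eq:levels}
\end{equation}
Fix a prime $p\in(2s,4s)$. For every level $\Lambda$, partition $[p]$ into
$\Lambda$ intervals of length at most $2p/\Lambda$. These are the
\emph{classes} of that level.

Choose a uniform $\mu\in[p]$, pairwise independent uniform $\nu_\beta\in[p]$
for $\beta\in[M]$, and pairwise independent uniform offsets $\lambda_c\in[s]$
for $c\in\Sigma$. The three choices are independent. For $t=\beta s+r$ with
$r\in[s]$, give the entry $(t,c)$ the label
\[
 v(t,c)=(\mu w+\nu_\beta)\bmod p,\qquad\text{where } w=r+\lambda_c\in[2s].
\]
For any fixed offsets, any $c$, and any $t\ne t'$, the pair
$(v(t,c),v(t',c))$ is uniform on $[p]^2$. For a class $I$, define
$F^I(\theta)\in\C^\Sigma$ by
\[
 F^I_c(\theta)=\sum_{t:\,v(t,c)\in I}E_c(t)e(\theta t/M).
\]
Over the classes of one level, these vectors sum to
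$F(\theta)=\sum_tE(t)e(\theta t/M)$.

\emph{The coordinates.}
Independently for each class $I$, choose uniform fourth roots of unity
$\sigma_c$, four-wise independent over $c\in\Sigma$. For each bin $J$ of the
same level as $I$, independently draw one atom $\omega$ with
$\theta_\omega\in J$, using the probabilities
$q_\omega=M\Gamma(\theta_\omega)\|y_\omega\|/R_J$. With
$z_c=\sigma_ce(\theta_\omega\lambda_c/M)$, the corresponding coordinate is
\begin{equation}
 \mathcal L(E)_{I,J}=\frac{y_\omega\cdot\overline z}{q_\omega}\,
 \bigl(F^I(\theta_\omega)\cdot z\bigr).
 \label{eq:coordinate}
\end{equation}
There are at most $3s$ coordinates by \eqref{eq:levels}. For each we store the
name of the atom, its frequency, and the first factor of
\eqref{eq:coordinate}. There are $O(s)$ random functions, each with a seed of
polylogarithmic length.

\emph{Equal symbols.}
Expand \eqref{eq:coordinate} over pairs of symbols. Let $Z_I^=$ and $Z_I^{\ne}$
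be the contributions of class $I$ to $Z$ from equal and from distinct symbols.
Condition on the labels and offsets. Different classes are then independent,
and $Z_I^{\ne}$ has mean zero even given the atoms. The mean of $Z_I^=$ is the
sum of $\alpha_\omega F^I(\theta_\omega)\cdot y_\omega$ over all atoms in bins
of that level. Summing over the classes gives
$\sum_\omega\alpha_\omega F(\theta_\omega)\cdot y_\omega$, which is the mean in
\eqref{eq:moments}. It does not depend on the labels or offsets, so $\Var Z$ is
the expected conditional variance.

For the atom drawn in bin $J$,
\[
 \E_\omega\frac{\|F^I(\theta_\omega)\|^2\|y_\omega\|^2}{q_\omega^2}
 \le\frac{R_J}{M}\sum_{\theta\in J}\|F^I(\theta)\|^2=:Q_{I,J}.
\]
The draws are independent, so the conditional variance of $Z_I^=$ is at most
$\sum_JQ_{I,J}$.

\emph{Distinct symbols.}
The products $\sigma_c\overline{\sigma_{c'}}$ with $c\ne c'$ are orthonormal.
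Writing $\omega=\omega(J)$ for the drawn atoms, we get
\[
 \E|Z_I^{\ne}|^2=\sum_{c\ne c'}\E\Bigl|\sum_J
 \frac{\alpha_\omega y_{\omega,c'}}{q_\omega}F^I_c(\theta_\omega)\,
 e\bigl(\theta_\omega(\lambda_c-\lambda_{c'})/M\bigr)\Bigr|^2.
\]
Fix the atoms and the offsets. Each summand is a quadratic form in the
indicators of $v(t,c)\in I$, for one symbol $c$. Their pairwise distributions
do not depend on the offsets. The expectation is therefore unchanged if
$F_c^I$ is replaced by a copy independent of the offsets. Frequencies from
different even-numbered bins, divided by $M$, are at least $1/s$ apart modulo
one, and the same holds for odd-numbered bins. Average over $\lambda_c$ and
apply \eqref{eq:sieve} to these two families. Summing over $c,c'$ gives
$\E|Z_I^{\ne}|^2\le4\sum_J\E Q_{I,J}$.

Two independent uniform labels share a class of level $\Lambda$ with some
probability $\rho\le2/\Lambda$. Hence, summing over the classes of this level,
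\[
 \E\sum_I\|F^I(\theta)\|^2=\rho\|F(\theta)\|^2+(1-\rho)\|E\|^2.
\]
By \eqref{eq:levels} and the identity $\sum_\theta\|F(\theta)\|^2=M\|E\|^2$,
\[
 \Var Z\le\frac{5R}{sM}\sum_J\sum_{\theta\in J}
 \bigl(2\|F(\theta)\|^2+\Lambda_J\|E\|^2\bigr)
 \le\frac{5R}{s}(2+9)\|E\|^2.
\]

\emph{Running time.}
Buffer the positions in $[\beta s,(\beta+1)s)$ and process them together. At
each level $\Lambda$, send every nonzero entry to its class and multiply it by
that class's $\sigma_c$. Up to the phase $e(\theta\beta s/M)$, a class $I$ then
needs sums
\[
 \sum_{w\in[2s]:\ (\mu w+\nu_\beta)\bmod p\in I}f_w\,e(\theta w/M)
\]
for at most $3s/\Lambda$ frequencies $\theta$, where the $f_w$ do not depend on
$\theta$. If $\mu=0$, only one class per level is nonempty, and one nonuniform
FFT suffices.

Otherwise write $\theta/M=a/p+\phi$ with $a\in\Z$ and $|\phi|\le1/(2p)$. As
$|\phi w|<1/2$, we can replace $e(\phi w)$ by $O(\log n)$ terms of its Taylor
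series. Each term is a function of $\phi$ times a function of $w$. In terms of
the label $v$,
\[
 e(aw/p)=e\bigl(a\mu^{-1}(v-\nu_\beta)/p\bigr),
\]
with the inverse taken modulo $p$. Since $v$ ranges over an interval of length
$O(s/\Lambda)$, each Taylor term is a nonuniform FFT of cost
$\softO(s/\Lambda)$. There are $\Lambda$ classes per level and $O(\log s)$
levels, so a batch takes $\softO(s)$ time.
\end{proof}

\paragraph{Precision.}
In our applications all inputs have polynomial magnitude and all error
tolerances are inverse-polynomial. Atoms with $\|y_\omega\|<n^{-C}$ can be
dropped for a large constant $C$. The remaining sampling probabilities are
then at least inverse-polynomial, and all stored coefficients are polynomially
bounded. The same applies to the sampling in the next section. So $O(\log n)$
bits per number make the errors in arithmetic and in sampling negligible, and
we ignore them from now on.

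\section{Summarizing an interval of the text}
\label{sec:summary}

Suppose that alignment $j$ has few mismatches. A short summary of the text,
taken relative to $j$, then serves every later alignment that also has few
mismatches. The parameters $H$ and $1/\eta$ below are polynomially bounded.

\begin{proposition}\label{prop:summary}
Fix $0\le\ell_0<\ell\le m$, $H\ge1$, and $0<\eta\le1$. One can prepare
$\softO(\eta^{-2})$ words from $P$ that support the following operations.
\begin{enumerate}
\item For any $j$, one pass over $T[j+\ell_0:j+\ell]$ computes a \emph{summary}
$\sk(j,\ell_0,\ell)$ in $\softO(\eta^{-2})$ space, spending
$\softO(k+\eta^{-2})$ time on any $k$ consecutive symbols.
\item Given the summary, a position $u_0\in[j+\ell_0,j+\ell]$, and $k$
consecutive alignments $i\in[j,j+\ell)$, estimates of the numbers
$D(i;\max\{i,u_0\},j+\ell)$ are computed in $\softO(k+\eta^{-2})$ time and space.
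\end{enumerate}
With high probability, the error is at most $\eta H$ simultaneously for all
$j,i,u_0$ with
\begin{equation}
 D_\ell(j)\le H\quad\text{and}\quad D(i;i,j+\ell)\le H.
 \label{eq:promise}
\end{equation}
The time and space bounds do not depend on \eqref{eq:promise}.
\end{proposition}
\begin{proof}
Call $\Delta\in[\ell]$ relevant if $\per_\ell(\Delta)\le2H$. By
\eqref{eq:triangle}, condition \eqref{eq:promise} makes $i-j$ relevant. Group
the relevant numbers greedily: take the least ungrouped one, $\Delta_0$, put
$L=\ell-\Delta_0$, and form a group from those in
$[\Delta_0,\Delta_0+L/2]$. The value of $L$ at least halves each time, so there
are $O(\log m)$ groups. We store their ranges, treat each group separately, and
answer zero outside the ranges.

Fix a group. Put $Y=P[0:L]$, and let $\cD$ be the group translated by
$-\Delta_0$. For $\delta\in\cD$, comparing both $Y[t]$ and $Y[t-\delta]$ with
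$P[t+\Delta_0]$ shows that $\per_Y(\delta)\le4H$. Extend $Y$ to $\Z_M$ by
Lemma~\ref{lem:cycle}. Let $X[t]=T[j+\Delta_0+t]$, and define
\[
 E(t)=X(t)-Y(t)\qquad\text{for }\max\{0,\ell_0-\Delta_0\}\le t<L,
\]
with $E(t)=0$ elsewhere. Under \eqref{eq:promise}, $E$ is nonzero at no more
than $3H$ positions. For $\delta=i-j-\Delta_0\in\cD$ and
$u=\max\{i,u_0\}-j-\Delta_0\ge\delta$, twice the required number is
\begin{equation}
 \sum_{t=u}^{L-1}\|E(t)+V_\delta(t)\|^2
 =\sum_{t=u}^{L-1}\|E(t)\|^2+2\sum_{t=u}^{L-1}E(t)\cdot V_\delta(t)
 +\sum_{t=u}^{L-1}\|V_\delta(t)\|^2.
 \label{eq:three}
\end{equation}
For a power of two $s$, we estimate each of the three sums from $\softO(s)$
words, with error $\softO(H/\sqrt s)$ and probability at least $9/10$.

\emph{The first sum.}
Sample positions pairwise independently at rate $\rho$, the least integer
power of two with $\rho\ge\min\{1,s/H\}$. At most $6s$ mismatches of $X$ and
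$Y$ are sampled in expectation. We recover them by exact sparse
recovery: there is a linear sketch of $\softO(s)$ words, with polylogarithmic
update time, from which an integer vector with at most $600s$ nonzero entries
is found in $\softO(s)$ time with high probability~\cite{CF14}. Apply it to the
sampled entries of $X[t]-Y[t]$, with the contribution of $Y$ computed in
advance. Sort the recovered positions. The number of them that are at least
$u$, divided by $\rho$, estimates half of the first sum without bias and with
variance at most $3H(1-\rho)/\rho\le3H^2/s$. Markov's and Chebyshev's
inequalities give the claim.

\emph{The second sum.}
The indicator of $[u,L)$ on $\Z_M$ has Fourier coefficients
\[
 \iota_u(0)=\frac{L-u}{M},\qquad
 \iota_u(\zeta)=\frac{e(-\zeta u/M)-e(-\zeta L/M)}{M(1-e(-\zeta/M))}
 \quad(\zeta\ne0).
\]
Thus $|\iota_u(\zeta)|\le\kappa(\zeta):=1/(1+|\zeta|)$, where $|\zeta|$ is the
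cyclic distance to zero, and $\|\kappa\|_1=O(\log m)$. Take as atoms the pairs
$\omega=(\xi,\zeta)$ with $G(\xi)\ne0$, and set
\[
 \theta_\omega=\xi+\zeta,\qquad
 y_\omega=g(\xi)\kappa(\zeta)\widehat Y(\xi),\qquad
 \alpha_\omega=\frac{1-e(-\xi\delta/M)}{g(\xi)}\cdot
 \frac{\iota_u(\zeta)}{\kappa(\zeta)}.
\]
Only $\alpha$ depends on $\delta$ and $u$, and $|\alpha_\omega|\le1$. The
function $\Phi_\alpha$ is $V_\delta$ restricted to $[u,L)$. Since $\Gamma$ is
the convolution of $G$ and $\kappa$, \eqref{eq:envelope} gives
$R\le M\|\kappa\|_1^2\|G\|^2=\softO(H)$. Lemma~\ref{lem:sketch} now estimates
the second sum with variance $\softO(H^2/s)$. By linearity, $\mathcal L(E)$ is
the sketch of the arriving symbols minus a sketch of $Y$ computed in advance.
We also store $g(\xi)$ for each sampled atom.

\emph{The third sum.}
This depends only on the pattern, and it equals
\[
 \sum_t\Phi_\alpha(t)\cdot V_\delta(t)
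 =M\sum_\omega\alpha_\omega\bigl(1-e(\theta_\omega\delta/M)\bigr)\,
 y_\omega\cdot\overline{\widehat Y(\theta_\omega)}.
\]
The term of $\omega$ has modulus at most $M\|y_\omega\|G(\theta_\omega)$. These
bounds do not depend on the query, and their total is at most
$M\|\Gamma\|\|G\|=\softO(H)$. Draw $s$ independent atoms with probabilities
proportional to the bounds, and store their scalar coefficients. The average of
the drawn terms, each divided by its probability, is unbiased and has variance
$\softO(H^2/s)$.

Choose $s=\softO(\eta^{-2})$ large enough, and take the median of the real parts
over $O(\log n)$ independent copies. A union bound covers all $j,i,u_0$.

Finally, a run of consecutive alignments within a group splits into two runs,
one with $u$ constant and one with $u=\delta$. On either run, the estimates of
the second and third sums are linear combinations of $O(s)$ functions of the
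form $e(\phi\delta)$ or $\delta e(\phi\delta)$. The nonuniform FFT evaluates
them in the stated time, and the first sum needs only binary searches.
\end{proof}

A summary is usable only when its whole interval has arrived, since only then
can the contribution of the pattern be subtracted. The next lemma handles the
last few symbols of an alignment. We say that it is \emph{time} $\tau$ when
exactly $T[0:\tau]$ has arrived.

\begin{lemma}[The last symbols]\label{lem:tail}
Fix $x\le m$, a power of two $b\le x/2$, $H\ge1$, and $0<\eta\le1$. There is a
procedure that starts at any time $j+x$ and, for each $\delta\in[b]$, reports
at time $j+x+\delta$ an estimate of $D(j+\delta;j+x,j+x+\delta)$. Its space,
including the preprocessed data, and its total time are
$\softO(b+\eta^{-2})$. With high probability, the error is at most $\eta H$ for
all $j,\delta$ with $D_x(j)\le H$ and $D_x(j+\delta)\le H$.
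\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cycle} to $P[0:x]$ and
$\cD=\{\delta\in[b]:\per_x(\delta)\le2H\}$. Rotate the cyclic string so that
position $x$ becomes position zero, and call the result $Y$. Store $Y[0:b]$.
Put $X[t]=T[j+x+t]$ and $E(t)=X(t)-Y(t)$. This time $E(t)$ is known explicitly
as soon as the symbol arrives.

For $0\le t<\delta$ we have $Y[t-\delta]=P[x+t-\delta]$, so twice the required
number is $\sum_{t<\delta}\|E(t)+V_\delta(t)\|^2$. Under the two hypotheses,
$\delta\in\cD$ by \eqref{eq:triangle}, and $E$ is nonzero at no more than
$H+14H$ positions of $[\delta]$. We may therefore give up, and report zeros,
once $E$ has more than $15H$ nonzero positions. Expand the square as in
\eqref{eq:three}. The first sum is a running count. The third is read from a
precomputed table of $b$ numbers.

For the second sum, use the binary expansion of $\delta$ to split $[\delta]$
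into at most $\log_2b$ dyadic intervals. An interval $B=[v-|B|,v)$ occurs only
for $v\le\delta<v+|B|$. When $B$ has arrived, let $q$ be its number of nonzero
positions. Apply Lemma~\ref{lem:sketch} to the restriction of $E$ to $B$, with
atoms $\theta_\xi=\xi$ and $y_\xi=g(\xi)\widehat Y(\xi)$, and with parameter
$s_B$ equal to the least power of two that is at least $\max\{2,sq/H\}$. Sketches
for all possible values of $s_B$ are prepared in advance. This estimates
$\sum_{t\in B}E(t)\cdot V_\delta(t)$ with variance $\softO(H^2/s)$. Computing the
sketch and evaluating it at the next $|B|$ values of $\delta$ takes
$\softO(|B|+s_B)$ time.

Over all intervals of one length, $\sum_B(|B|+s_B)=O(b+s)$. Choose
$s=\softO(\eta^{-2})$ and take medians as before.
\end{proof}

Both estimators need an upper bound on the distance. We obtain it by
descending through the scales. A \emph{scale} is a power of two $h$ with
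$1\le h\le2m$.

\begin{lemma}\label{lem:descend}
Let $0<\epsilon'\le1$, and let $D\in[0,m]$ be an unknown integer. Suppose that
for every scale $h$ we know a number $A_h$ such that
$|A_h-D|\le\epsilon'h/8$ whenever $D\le h$. Then $O(\log m)$ steps give an
estimate of $D$ with relative error at most $\epsilon'/2$.
\end{lemma}
\begin{proof}
Start at the largest scale, and halve $h$ as long as $h>1$ and $A_h\le3h/8$.
This preserves $D\le h$. If we reach $h=1$, rounding $A_1$ gives $D$. If we
stop earlier, then $D>h/4$ and we return $A_h$.
\end{proof}

\begin{corollary}\label{cor:periodtest}
For each $x\le m$, a data structure of polylogarithmic size and query time
estimates $\per_x(\delta)$ for $\delta\in[x]$. With high probability, all its
answers have relative error at most $1/2$.
\end{corollary}
\begin{proof}
Use $P$ as the text in Proposition~\ref{prop:summary}. For every scale $h$,
compute $\sk(0,0,x)$ with $H=h$ and $\eta=1/8$. Here $D_x(0)=0$ and
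$D(\delta;\delta,x)=\per_x(\delta)$. Apply Lemma~\ref{lem:descend}.
\end{proof}

\section{Following all alignments}
\label{sec:stream}

Assume $m\ge8$, since shorter patterns can be compared directly. Let $b$ be the
largest power of two not exceeding $\min\{\eps^{-2},m/8\}$. The hypothesis
$\eps\ge m^{-1/2}$ gives $b=\Theta(\eps^{-2})$. Take the checkpoints of
Lemma~\ref{lem:checkpoints} with $x_0=4b$, and keep the last $4b$ text symbols
in a buffer. For each scale $h$, put
\[
 h_k=(2-k/K)h\quad(-1\le k\le K),\qquad H_1=70dh,\qquad H=46H_1.
\]
Summaries at scale $h$ use this $H$ and an accuracy $\eta$ fixed below.

The guarantees of Section~\ref{sec:summary} hold simultaneously for all
starting positions. We condition on them, so it does not matter that the
algorithm chooses starting positions adaptively.

\paragraph{Records.}
A \emph{record} for $[i,v)$ is a list of summaries
$\sk(j_r,\ell_{0,r},\ell_r)$ of one scale, all with $j_r\le i$. The first has
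$\ell_{0,1}=0$. The right ends $v_r=j_r+\ell_r$ are nondecreasing, the last
equals $v$, and each later summary starts no later than its predecessor ends:
$j_r+\ell_{0,r}\le v_{r-1}$. The record is \emph{valid} if
$D_{\ell_r}(j_r)\le H$ for every $r$.

A valid record serves every $i'\in[i,v)$ with $D(i';i',v)\le H$. Indeed, put
$v_0=j_1$, query each summary with $v_r>i'$ at $u_0=v_{r-1}$, and add the
answers. The queried ranges partition $[i',v)$ and satisfy
\eqref{eq:promise}. The result estimates $D(i';i',v)$ with error at most
$\eta H$ per summary.

\paragraph{Stages.}
The algorithm consists of stages $0,\ldots,K$, executed in this order after each
arrival. At time $i+x_k$, stage $k$ provides two things.
\begin{enumerate}
\item[(A)] It reports $D_{x_k}(i)$ with relative error at most $1/(10K)$. For
$k\ge1$ the relative error is at most $\eps/(10K)$.
\item[(B)] On request, for a scale $h$, it returns a list of at most
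$(k+1)(\log_2m+2)$ summaries. If $D_{x_k}(i)\le h_{k-1}$, this list is a valid
record for $[i,i+x_k)$.
\end{enumerate}
Call $i$ \emph{flagged} at stage $k$ and scale $h$ if the estimate in (A) is at
most $h_k+h/(2K)$. Since $h_{k-1}=h_k+h/K\le3h$,
\begin{equation}
 D_{x_k}(i)\le h_k\ \Longrightarrow\ i\text{ is flagged}\ \Longrightarrow\
 D_{x_k}(i)\le h_{k-1}.
 \label{eq:flags}
\end{equation}

Stage $0$ uses Karloff's projections~\cite{Kar93}. Under a pairwise independent
map $\Sigma\to\{0,1\}$, twice the projected distance has mean $D_{x_0}(i)$ and
lies in $[0,2D_{x_0}(i)]$. By Hoeffding's inequality, averaging
$O(K^2\log n)$ projections gives (A) with high probability. For a binary pattern
of length $x_0$, exact distances can be reported online in $\softO(x_0)$ space
and polylogarithmic time per symbol~\cite{CEPP11}. For (B), compute
$\sk(i,0,x_0)$ from the buffer.

\paragraph{From stage $k$ to stage $k+1$.}
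Write $x=x_{k+1}$, and let $W$ be the largest power of two not exceeding
$\max\{b,(x-x_k)/4\}$. Then
\begin{equation}
 b\le W\le x_k/4,\qquad x-x_k<8W.
 \label{eq:window}
\end{equation}
Divide the alignments into dyadic \emph{windows} of length $W$. Fix a scale
$h$. Call $\delta\in[W]$ \emph{admissible} if the estimate of $\per_x(\delta)$
from Corollary~\ref{cor:periodtest} is at most $3H_1/2$. Thus
\begin{equation}
 \per_x(\delta)\le H_1\ \Longrightarrow\ \delta\text{ is admissible}\
 \Longrightarrow\ \per_x(\delta)\le3H_1.
 \label{eq:admissible}
\end{equation}
In each window, do the following.
\begin{enumerate}
\item Let the \emph{leader} $j$ be the first alignment of the window flagged at
stage $k$ and scale $h$, if there is one. At time $j+x_k$, request its record
from stage $k$ and start computing $\sk(j,x_k,x)$. The leader is the
\emph{representative} of the window.
\item For each dyadic subinterval $U$ of the window with $b\le|U|<W$, its
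representative $j_U$ is the first $i\in U$ such that $i\ge j$ and $i-j$ is
admissible, if there is one. Compute $\sk(j_U,x-2|U|,x)$.
\item Let $U_0\supset\dots\supset U_q$ be the chain of dyadic intervals from the
window down to an interval of length $b$ that has a representative. Let
$j=j_0\le\dots\le j_q$ be their representatives. At time $j_q+x$, append their
summaries to a copy of the leader's record. Query the result at all
$i\in U_q$ with $i\ge j_q$, and start Lemma~\ref{lem:tail} from $j_q$. At time
$i+x$, let $A_h(i)$ be the sum of the two estimates for $i$.
\item If a record for such an $i$ is requested, return the list of step~3
followed by $\sk(i,x-b,x)$, computed from the buffer.
\end{enumerate}
For all other alignments, put $A_h(i)=0$ and return an empty list. Stage $k+1$
obtains its estimate by applying Lemma~\ref{lem:descend} to the numbers
$A_h(i)$.

Step~2 never needs past symbols. It occurs only if $W>b$, and then
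$2|U|\le W\le x-x_k$. So at time $i+x-2|U|$, when the summary of a candidate
$i$ would have to start, we already know whether its window has a leader
$j\le i$. We test $i-j$ for admissibility at that moment.

\begin{lemma}\label{lem:valid}
Suppose that stage $k$ satisfies (A) and (B), and that $D_x(i)\le h_k$. Then
step~3 applies to $i$. Its list is a valid record for $[j_q,j_q+x)$, and the
list of step~4 is a valid record for $[i,i+x)$.
\end{lemma}
\begin{proof}
By \eqref{eq:flags}, $i$ is flagged at stage $k$. Its window thus has a leader
$j\le i$, and $D_{x_k}(j)\le h_{k-1}\le3h$. By (B), the leader's record is valid.
By \eqref{eq:triangle}, $\per_{x_k}(i-j)\le5h$. Lemma~\ref{lem:checkpoints} and
\eqref{eq:window} give $\per_x(i-j)\le H_1$, so $i-j$ is admissible. Every
interval in the chain containing $i$ therefore has a representative $j_r\le i$.

For $r\ge1$ we have $j_r-j_{r-1}<2|U_r|$. So the summary of $j_r$ starts before
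$j_{r-1}+x$, where the preceding one ends. Likewise $i+x-b<j_q+x$. Both lists
are therefore records.

It remains to bound $D_x(j_r)$ for $0\le r\le q$. The interval $[j_r,i)$ lies
inside $[j,j+x_k)$. Comparing with the leader and using \eqref{eq:admissible},
\[
 D(j_r;j_r,i)\le D_{x_k}(j)+\per_x(j_r-j)\le3h+3H_1.
\]
The number $i-j_r$ is a difference of two admissible numbers. Comparing with
alignment $i$ and using \eqref{eq:signed},
\[
 D(j_r;i,j_r+x)\le D_x(i)+\per_x(i-j_r)\le2h+42H_1.
\]
The sum is at most $46H_1=H$. The last summary of step~4 has
$D_x(i)\le2h\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each stage adds at most $\log_2m+2$ summaries to a record, so records have
length at most $r_*=(K+1)(\log_2m+2)$. Choose $\eta$ by
\[
 (r_*+1)\eta H=\frac{\eps h}{80K}.
\]
This does not depend on $h$, and $\eta^{-2}=\softO(\eps^{-2})$.

Assume that stage $k$ satisfies (A) and (B). Lemma~\ref{lem:valid} gives (B) for
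stage $k+1$. If $D_x(i)\le h$, then $D_x(i)\le h_k$, so the record of step~3
estimates $D(i;i,j_q+x)$ to within $r_*\eta H$. Since $D_x(j_q)\le H$,
Lemma~\ref{lem:tail} estimates $D(i;j_q+x,i+x)$ to within $\eta H$. Hence
$|A_h(i)-D_x(i)|\le\eps h/(80K)$, and Lemma~\ref{lem:descend} with
$\epsilon'=\eps/(10K)$ gives (A). By induction, stage $K$ reports a
$(1\pm\eps)$-approximation of $S[i]$ at time $i+m$. We have conditioned on
polylogarithmically many events of high probability, so the failure probability
can be made at most $n^{-10}$.

Only polylogarithmically many parameter tuples $(\ell_0,\ell,H)$ occur, and each
needs $\softO(\eps^{-2})$ preprocessed words. Fix a stage and a scale. A window
$[y,y+W)$ holds data only between times $y+x_k$ and $y+x+W$. By
\eqref{eq:window}, $O(1)$ windows do so at once. A subinterval $[y,y+w)$ holds
data only between times $y+x-2w$ and $y+x+w$, so there are $O(1)$ of each length
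at once. Each holds polylogarithmically many summaries and at most one run of
Lemma~\ref{lem:tail}. The total space is $\softO(\eps^{-2})$.

Now consider $L$ consecutive arrivals. Stage $0$, the flags, the admissibility
tests, and Lemma~\ref{lem:descend} take $\softO(L)$ time. At most
$\softO(1+L/b)$ windows and subintervals are active during these arrivals. Each
costs $\softO(b+\eps^{-2})$ for requesting and copying a record, opening and
closing a summary, querying a record, and running Lemma~\ref{lem:tail}. Each
symbol is fed to polylogarithmically many summaries, which adds $\softO(L)$ to
these costs by Proposition~\ref{prop:summary}. Since $b=\Theta(\eps^{-2})$, the
total is $\softO(L+\eps^{-2})$. For $L=n$ this is $\softO(n)$, because
$\eps^{-2}\le m\le n$.

Finally, all values $\per_\ell(\delta)$ can be tabulated in $O(m^2)$ time, and
they determine the checkpoints and the groups. Each of the polylogarithmically
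many cyclic strings has length $O(m)$, at most $m$ distinct symbols, and
$O(m^2)$ atoms. Its Fourier transform and sampling probabilities take
$\softO(m^2)$ time, and each of its $\softO(m)$ stored coefficients takes
$\softO(m)$ time. This gives the preprocessing bound.
\end{proof}

\section*{AI disclosure}

The results and the text of this paper were produced by Claude, an AI system.
The proofs have not been independently reviewed.

\end{document}
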